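\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\d}{{\mathbf d}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\edge}[1]{\stackrel{#1}{\mbox{\rule[2.3pt]{20pt}{0.4pt}}}}
\newcommand{\rep}{\mathbin{\triangleleft_k}}

\begin{document}

\title{Tropical points and initial-seed recursions for $\d$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Reading and Stella that three properties of a cluster pattern are equivalent: a duality for $\d$-vectors, an initial-seed recursion for $\d$-vectors, and a formula for the highest powers in Laurent expansions.
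The proof makes no change of variables, and its only computation takes place one mutation away from the initial seed.
The same method simplifies their classification of the marked surfaces with these properties, replacing eight families of counterexamples by one quiver on four vertices.
This quiver also disproves their conjecture on source-sink moves, even for surfaces.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the behavior of denominator vectors under a change of initial seed.
We first recall the definitions and then describe the earlier work and our simplification of it.

Let $\T_n$ be the $n$-regular tree in which the edges at each vertex carry the labels $1,\ldots,n$, and put $[a]_+=\max(a,0)$.
A (coefficient-free) \newword{cluster pattern} \cite{ca1,ca4} places a \newword{seed} at each vertex $t$.
A seed consists of a skew-symmetrizable integer matrix $B_t=(b_{ij;t})$ and a \newword{cluster} $(x_{1;t},\ldots,x_{n;t})$ of free generators of a fixed field of rational functions over $\mathbb Q$.
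Across an edge $t\edge{k}t'$, row $k$ and column $k$ of the matrix change sign, and the other entries become
\[
b_{ij;t'}=b_{ij;t}+[b_{ik;t}]_+[b_{kj;t}]_+-[-b_{ik;t}]_+[-b_{kj;t}]_+.
\]
The clusters satisfy $x_{j;t'}=x_{j;t}$ for $j\ne k$ and
\begin{equation}\label{exchange}
x_{k;t}\,x_{k;t'}=\prod_\ell x_{\ell;t}^{[b_{\ell k;t}]_+}+\prod_\ell x_{\ell;t}^{[-b_{\ell k;t}]_+}.
\end{equation}
The rule for matrices commutes with $B\mapsto-B^T$, so the matrices $-B_t^T$ belong to a second cluster pattern, the \newword{dual pattern}.
We record a skew-symmetric matrix as a quiver with $[b_{ij}]_+$ arrows from $i$ to $j$.

Every $x_{j;t}$ is a Laurent polynomial in the cluster at any vertex $s$ \cite[Theorem~3.1]{ca1}.
The negatives of the lowest exponents of $x_{1;s},\ldots,x_{n;s}$ form its \newword{$\d$-vector}, and the highest exponents form its \newword{$\m$-vector}.
Fomin and Zelevinsky described how $\d$-vectors depend on the final vertex $t$ \cite[(7.6)--(7.7)]{ca4}.
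Reading and Stella \cite{RS} proposed a recursion in the initial vertex $s$.
Their main theorem \cite[Theorem~2.1]{RS} says that this recursion is equivalent to a duality between the pattern and its dual, and also to a formula for $\m$-vectors.
(We follow the numbering of the arXiv version.)

Most of the work in their proof goes into \cite[Proposition~2.5]{RS}, which compares the expansions of an arbitrary cluster variable in two adjacent clusters.
They substitute an exchange relation into a Laurent expansion to control the mutated variable.
They then substitute it into a subtraction-free expression to control the others.
We observe that neither substitution is needed.
Both sides of the comparison obey the same recursion in $t$, so it can be checked at a single vertex, and at the right vertex both sides are visibly $-I$.
The same uniqueness principle gives the equivalence of the recursion and the duality, in both directions at once.

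The tools are standard.
Solutions of the recursion in $t$ are the tropical points of Fock and Goncharov \cite{FG}.
Reading and Stella showed that $\m$-vectors obey this recursion \cite[Proposition~2.6]{RS}, but did not use that fact in proving their main theorem.
The closest later work we know is that of Cao, de~St.~Germain, and Lu \cite{CSL}.
They compute denominator exponents by attaching a tropical point to each cluster variable.
They also generalize the rank-two and finite-type cases of the duality \cite[Theorems~2.2 and~2.3]{RS}, which we neither use nor reprove.
Cao and Li \cite{CL} proved that the exponent of one cluster variable in the denominator of another does not depend on the rest of the cluster.
The asymmetry of this exponent is studied by Fu and Gyoda \cite{FuGy} and by Fei \cite{Fei}.

The proof of the main theorem, in Section~\ref{general sec}, quotes no earlier results.
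In Section~\ref{surface sec} we apply the same principle to marked surfaces, where, like Reading and Stella, we rely on the work of Fomin, Shapiro, and Thurston \cite{FST}.
Section~\ref{source sec} records a correction to \cite{RS}.

\section{Results}

Let $D(s,t)$ and $M(s,t)$ be the matrices whose $j$th columns are the $\d$-vector and the $\m$-vector of $x_{j;t}$ with respect to the cluster at $s$.
In the notation of \cite{RS}, these are $D_t^{B_s;s}$ and $M_t^{B_s;s}$.
Note that $D(s,s)=-I$.
Write $D^\vee(s,t)$ for the $D$-matrices of the dual pattern.

The operations $\max$ and $[\,\cdot\,]_+$ act on matrices entry by entry.
The matrix $B^{k\bullet}$ agrees with $B$ in row $k$ and vanishes elsewhere, and $J_k$ is diagonal with $-1$ in position $k$ and $1$ in the other positions.
The three properties are as follows.

\medskip\noindent
\textbf{Property D} (duality), at vertices $s$ and $t$:
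\[D(s,t)^T=D^\vee(t,s).\]

\noindent
\textbf{Property R} (initial-seed recursion), at an edge $s\edge{k}s'$ and a vertex $t$:
\[D(s',t)=J_kD(s,t)+\max\bigl([B_s^{k\bullet}]_+D(s,t),\ [-B_s^{k\bullet}]_+D(s,t)\bigr).\]

\noindent
\textbf{Property M} (highest powers), at vertices $s$ and $t$:
\[M(s,t)=-D(s,t)+\max\bigl([B_s]_+D(s,t),\ [-B_s]_+D(s,t)\bigr).\]

We state the main theorem for one final vertex at a time.
Quantifying over $t$ gives \cite[Theorem~2.1]{RS}.

\begin{theorem}\label{main}
For any cluster pattern and any vertex $t$, the following conditions are equivalent.
\begin{enumerate}
\item Property D holds for every $s$.
\item Property R holds for every edge $s\edge{k}s'$.
\item Property M holds for every $s$.
\end{enumerate}
\end{theorem}

Call a cluster pattern \newword{good} if these conditions hold for every $t$.
We use the same word for a matrix, quiver, or marked surface that determines a good pattern.
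Let $Q$ be the quiver with arrows
\[1\rightrightarrows2,\qquad 2\to3,\qquad 3\to1,\qquad 4\to3.\]
In the next theorem, the equivalence of (1) and (3) is \cite[Theorem~2.4]{RS}.

\begin{theorem}\label{surfaces}
For the cluster pattern of a marked surface, the following conditions are equivalent.
\begin{enumerate}
\item The pattern is good.
\item No quiver in the pattern has $Q$ as a full subquiver.
\item The surface is
\begin{enumerate}
\item an unpunctured or once-punctured disk,
\item an unpunctured annulus with at most two marked points on each boundary component,
\item a twice-punctured disk with at most two boundary marked points,
\item a closed sphere with four punctures, or
\item a torus whose only marked point is a puncture or lies on its only boundary component.
\end{enumerate}
\end{enumerate}
\end{theorem}

The obstruction in $Q$ occurs at a source.

\begin{prop}\label{bad}
Suppose $B_s$ has quiver $Q$, and let $t$ be reached from $s$ by mutating at $3$, $2$, $1$ in that order.
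Then Property R fails for $t$ and the edge $s\edge{4}s'$.
\end{prop}

\section{Proof of the general equivalence}\label{general sec}

A \newword{tropical point} of a pattern is a family of row vectors $(u_{1;t},\ldots,u_{n;t})\in\integers^n$, indexed by $t\in\T_n$, such that across each edge $t\edge{k}t'$ we have $u_{j;t'}=u_{j;t}$ for $j\ne k$ and
\begin{equation}\label{trop}
u_{k;t}+u_{k;t'}=\max\Bigl(\sum_\ell[b_{\ell k;t}]_+u_{\ell;t},\ \sum_\ell[-b_{\ell k;t}]_+u_{\ell;t}\Bigr).
\end{equation}
Since $\T_n$ is connected, \emph{two tropical points that agree at one vertex are equal}.

\begin{lemma}\label{rows}
For fixed $s$, each row of $D(s,t)$ and each row of $M(s,t)$, as a function of $t$, is a tropical point.
\end{lemma}

\begin{proof}
For a nonzero polynomial $p$ in the cluster at $s$, let $\nu(p)$ be minus the lowest exponent of $x_{i;s}$ (for row $i$ of $D$) or the highest exponent of $x_{i;s}$ (for row $i$ of $M$).
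Then $\nu$ turns products into sums, so it extends to ratios by $\nu(p/q)=\nu(p)-\nu(q)$.
If $f$ and $g$ are ratios of polynomials with positive coefficients, then $\nu(f+g)=\max(\nu(f),\nu(g))$, because nothing cancels over a common denominator.
By \eqref{exchange}, all cluster variables are such ratios.
Applying $\nu$ to \eqref{exchange} gives \eqref{trop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $X\rep Y$ for the matrix $X$ with its $k$th row replaced by the $k$th row of $Y$.
Put
\[\Phi_s(X)=-X+\max\bigl([B_s]_+X,\,[-B_s]_+X\bigr),\qquad E(s,t)=D^\vee(t,s)^T.\]
Property D says that $D(s,t)=E(s,t)$, Property M says that $M(s,t)=\Phi_s(D(s,t))$, and Property R says that
\begin{equation}\label{R}
D(s',t)=D(s,t)\rep\Phi_s(D(s,t)).
\end{equation}
We claim that in every pattern, every edge $s\edge{k}s'$ satisfies
\begin{align}
D(s',t)&=D(s,t)\rep M(s,t),\label{DM}\\
E(s',t)&=E(s,t)\rep\Phi_s(E(s,t)).\label{EE}
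\end{align}

By Lemma~\ref{rows}, each row on either side of \eqref{DM} is a tropical point as a function of $t$, so it is enough to check \eqref{DM} at $t=s'$.
There the left side is $-I$.
The cluster at $s'$ consists of the $x_{j;s}$ for $j\ne k$ and $P/x_{k;s}$, where $P$ is a sum of two monomials that share no variable and do not involve $x_{k;s}$.
So row $i$ of $D(s,s')$ is the negative unit vector $-\e_i$ for $i\ne k$, and row $k$ of $M(s,s')$ is $-\e_k$.
Thus the right side is $-I$ as well.

Equation \eqref{EE} is the transpose of the statement that the rows of $D^\vee(t,s)$, as functions of $s$, are tropical points of the dual pattern.
This is Lemma~\ref{rows} again.

Now fix $t$.
By \eqref{DM}, equation \eqref{R} holds on all edges at $s$ if and only if $M(s,t)$ and $\Phi_s(D(s,t))$ agree in every row.
Hence (2) is equivalent to (3).
By \eqref{EE}, the function $s\mapsto E(s,t)$ is the unique solution of the recursion \eqref{R} with value $-I$ at $s=t$.
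Since $D(t,t)=-I$, the function $s\mapsto D(s,t)$ solves that recursion if and only if it equals $s\mapsto E(s,t)$.
Hence (2) is equivalent to (1).
\end{proof}

\section{Duality on marked surfaces}\label{surface sec}

We now prove Proposition~\ref{bad} and Theorem~\ref{surfaces}.
Marked surfaces, arcs, tagged arcs, ideal triangulations $T$, and their matrices $B(T)$ are as in \cite{FST}.
In particular, surfaces are connected and oriented, closed spheres have at least four punctures, and all the matrices $B(T)$ of a surface lie, up to relabeling, in one pattern.
These matrices are skew-symmetric, so Property D reads $D(s,t)^T=D(t,s)$.

\subsection{Restriction and cutting}

The following lemma lets us move both examples and counterexamples from one surface to another.

\begin{lemma}\label{restrict}
A principal submatrix of a good matrix is good.
\end{lemma}

\begin{proof}
Let $K$ be the set of indices retained.
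Starting at the given matrix, the edges with labels in $K$ span a subtree, on which the $K\times K$ blocks of the $B_t$ are the matrices of the smaller pattern.
Let $s$ and $t$ lie in this subtree and let $i\in K$.
For $\ell\notin K$ we have $x_{\ell;t}=x_{\ell;s}$, so $D(s,t)_{i\ell}=0$.
Hence row $i$ of $D(s,t)$, restricted to $K$, is a tropical point of the smaller pattern, with value $-\e_i$ at $s$.
By uniqueness, the $D$-matrix of the smaller pattern is the $K\times K$ block of $D(s,t)$.
The same holds for $D^\vee$, so Property D is inherited.
\end{proof}

Call the punctures and boundary components of a surface its \newword{holes}.
A surface is determined by its \newword{type} $(g;r_1,\ldots,r_h)$.
Here $g$ is the genus, and $r_i$ is the number of marked points on the $i$th hole if that hole is a boundary component, or $0$ if it is a puncture.
We use three ways of cutting along an arc $\gamma$.
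\begin{itemize}
\item \emph{Merge.} Cutting along an arc between two holes replaces their entries $r,r'$ by the single entry $r+r'+2$.
\item \emph{Split.} If $g\ge1$, cutting along a nonseparating loop based at a hole lowers $g$ by one and replaces the entry $r$ by the two entries $r+1,1$.
\item \emph{Trim.} On an annulus or a twice-punctured disk, cutting off and discarding a triangle with two boundary sides replaces an entry $r\ge2$ by $r-1$.
\end{itemize}

Any ideal triangulation $T'$ of the cut surface, together with $\gamma$, is an ideal triangulation $T$ of the original surface.
The matrix $B(T)$ is a sum of contributions from the triangles that are not self-folded, with the folded side of a self-folded triangle treated like its enclosing loop \cite[Definition~4.1]{FST}.
In our three cuts, $\gamma$ is never such an enclosing loop.
If $\gamma$ is a folded side, its triangle opens into a triangle with two boundary sides, which contributes nothing.
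Therefore
\begin{equation}\label{cut}
B(T')\text{ is }B(T)\text{ with the row and column of }\gamma\text{ deleted.}
\end{equation}
By Lemma~\ref{restrict}, cutting a good surface produces a good surface.

\subsection{The obstruction}

\begin{proof}[Proof of Proposition~\ref{bad}]
Write $x_i$ for $x_{i;s}$.
The three mutations produce
\[x_3'=\frac{x_1+x_2x_4}{x_3},\qquad x_2'=\frac{1+x_1x_3'}{x_2},\]
and then
\[x_{1;t}=\frac{x_3'+x_2'x_4}{x_1}=\frac{(x_1+x_2x_4)(x_2+x_1x_4)+x_3x_4}{x_1x_2x_3}.\]
The $\d$-vector of $x_{1;t}$ is $(1,1,1,0)$ and row $4$ of $B_s$ is $(0,0,1,0)$, so Property R predicts $D(s',t)_{41}=1$.
But \eqref{DM} gives $D(s',t)_{41}=M(s,t)_{41}=2$.
\end{proof}

At $x_4=1$, this cluster variable is Fu and Keller's example of a denominator vector that differs from the degree vector of the $F$-polynomial \cite[Example~6.7]{FK}.
We have added a source at the vertex where the two vectors differ.

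Proposition~\ref{bad} and Lemma~\ref{restrict} show that (1) implies (2) in Theorem~\ref{surfaces}.

\begin{proof}[Proof that (2) implies (3)]
The quiver $Q$ comes from the annulus of type $(0;3,1)$.
To see this, triangulate the annulus $(0;1,1)$ by arcs $1$ and $2$, glue a quadrilateral to one boundary segment, which becomes arc $3$, and let arc $4$ be the diagonal of the quadrilateral for which $4\to3$.
By \eqref{cut} and trimming, it suffices to cut each unlisted surface to a type $(0;r,r')$ with both entries positive and one of them at least $3$.

Suppose $g\ge1$.
Merge all the holes into one.
A split followed by a merge lowers the genus by one and adds $4$ to the entry.
Do this $g-1$ times and split once more, reaching $(0;R+1,1)$ with
\[R=r_1+\cdots+r_h+2(h-1)+4(g-1).\]
We have $R\ge2$ except in case (e).

Suppose $g=0$ and order the holes so that $r_1\ge\cdots\ge r_h$.
If $h\le2$, the surface is in case (a) or (b) or already has the required type.
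If $h=3$, then $r_1\ge1$, and one merge gives $(0;r_1,r_2+r_3+2)$.
This has the required type except in case (c).
If $h\ge4$, merging gives
\[\bigl(0;\ r_1+r_2+2,\ r_3+\cdots+r_h+2(h-3)\bigr),\]
which has the required type except in case (d).
\end{proof}

It remains to show that the listed surfaces are good.

\subsection{Genus zero}

We use the following special case of \cite[Definition~8.4 and Theorem~8.6]{FST}.
\emph{Suppose no tagged arc of the surface is a loop, and let $x_{i;s}$ and $x_{j;t}$ correspond to tagged arcs $\alpha$ and $\beta$.
Then $D(s,t)_{ij}$ is the minimal number of interior crossings of $\alpha$ and $\beta$, plus the number of common endpoints at which their tags differ, minus $1$ if their untagged versions are isotopic.}
This number is symmetric in $\alpha$ and $\beta$, so such a surface is good.

As noted in \cite{RS}, this covers (a) and (d).
Indeed, a simple loop in these surfaces cuts out a monogon with at most one puncture, so it is not a tagged arc.
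Cases (b) and (c) now follow from (d): two merges give
\[(0;0,0,0,0)\longrightarrow(0;2,0,0)\longrightarrow(0;2,2),\]
and trimming gives $(0;1,0,0)$, $(0;2,1)$, and $(0;1,1)$.

\subsection{The two tori}

For each torus we attach labels $\theta_{1;t},\ldots,\theta_{n;t}$ to every vertex $t$.
We then give a symmetric pairing on labels with two properties: its matrix on the labels of any one vertex is $-I$, and $(\langle\alpha,\theta_{j;t}\rangle)_j$ is a tropical point for every label $\alpha$.
By Lemma~\ref{rows} and uniqueness,
\[D(s,t)_{ij}=\langle\theta_{i;s},\theta_{j;t}\rangle,\]
and Property D follows.
Relation \eqref{trop} is the same from either end of an edge, so each edge needs to be checked in only one direction.

\medskip\noindent
\emph{The torus with one puncture.}
Every quiver is an oriented triangle of double arrows.
Label a seed by three vectors in $\integers^2$, taken up to sign, any two of which form a basis.
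Signs can be chosen so that the labels are $u$, $v$, $u+v$, with the last in the position to be mutated, and we let mutation replace $u+v$ by $u-v$.
The pairing $\langle u,v\rangle=|\det(u,v)|-1$ has matrix $-I$ on each triple.
It satisfies \eqref{trop} because $|p+q|+|p-q|=2\max(|p|,|q|)$.
(These $\d$-vectors are known; see \cite[Section~9]{torus}.)

\medskip\noindent
\emph{The torus with one boundary point.}
Reading and Stella describe an arc on this surface by a slope and an amount of spiraling.
We combine the two into one real number.
A label is a real number $\theta$ such that the ray at angle $\theta$ contains a primitive vector $v_\theta\in\integers^2$.
Set
\[\langle\alpha,\theta\rangle=|\det(v_\alpha,v_\theta)|+\bigl\lfloor|\theta-\alpha|/\pi\bigr\rfloor-1.\]
A \newword{frame} is a quadruple of labels $a<b<c<d$ with $d=a+\pi$, $\det(v_a,v_c)=1$, and $v_b=v_a+v_c$.
The pairing has matrix $-I$ on each frame.
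Give a frame the quiver
\[b\rightrightarrows c,\qquad c\to a\to b,\qquad c\to d\to b,\qquad a\to d.\]
This is the quiver of a triangulation of the surface, with triangles $abc$, $dbc$, and a third triangle bounded by $a$, $d$, and the boundary.

Define $e\in(c,d)$ by $v_e=v_c-v_a$, and put $f=b+\pi$.
Mutating at $b$ and renaming it $e$ gives the quiver of the frame $(a,c,e,d)$.
Mutating at $a$ and renaming it $f$ gives the quiver of the frame $(b,c,d,f)$.
Both operations are bijections on frames, and their inverses realize the mutations at the third and fourth members of a frame.
Thus frames label the whole pattern.
It remains to check that $w(\theta)=\langle\alpha,\theta\rangle$ satisfies
\begin{align}
w(b)+w(e)&=\max\bigl(2w(c),\ w(a)+w(d)\bigr),\label{inner}\\
w(a)+w(f)&=\max\bigl(w(b)+w(d),\ w(c)\bigr).\label{outer}
\end{align}

Write $\delta_\theta=|\det(v_\alpha,v_\theta)|$ and $N_\theta=\lfloor|\theta-\alpha|/\pi\rfloor$, so that $\delta_d=\delta_a$ and $\delta_f=\delta_b$.
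Call the points of $\alpha+\pi\integers$ \newword{walls}.
They are the points where $\det(v_\alpha,v_\theta)$ vanishes and changes sign.
The function $N$ is constant between consecutive walls, and at a wall it takes the larger of the two neighboring values.
On $[a,d]$ it is monotone and varies by at most $1$.

Since $v_b=v_c+v_a$ and $v_e=v_c-v_a$, equation \eqref{inner} reads
\[2\max(\delta_a,\delta_c)+N_b+N_e=\max(2\delta_c+2N_c,\ 2\delta_a+N_a+N_d).\]
If $\delta_a\ne\delta_c$, the maximum on the right is attained by the term with the larger $\delta$.
The identity $\det(v_\alpha,v_b)\det(v_\alpha,v_e)=\delta_c^2-\delta_a^2$ locates the walls, and the equation follows in each case.
\begin{itemize}
\item If $\delta_c>\delta_a$, there is no wall in $[b,e]$, so $N_b=N_c=N_e$.
\item If $\delta_c<\delta_a$, the only wall in $[a,d]$ lies in $(b,e)$, so $N_b=N_a$ and $N_e=N_d$.
\item If $\delta_c=\delta_a$, the only wall in $[a,d]$ is $b$ or $e$.
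If it is $b$, then $N_b=\max(N_a,N_c)$ and $N_c=N_e=N_d$.
If it is $e$, then $N_e=\max(N_c,N_d)$ and $N_a=N_b=N_c$.
\end{itemize}

Equation \eqref{outer} reads
\[N_a+N_f=\max(N_b+N_d,\ N_c+1-\varepsilon),\qquad\text{where }\varepsilon=\delta_a+\delta_b-\delta_c.\]
Recall that $v_c=v_b-v_a$.
If $[a,b]$ contains no wall, then $\varepsilon=2\min(\delta_a,\delta_b)\ge2$, while $N_a=N_b$, $N_f=N_d$, and $N_c\le N_b+N_d$, so the equation holds.
Otherwise $[a,b]$ contains a wall $\omega$, and $\varepsilon=0$.
\begin{itemize}
\item If $\omega\ge\alpha$, then $N_b=N_c=N_f-1$, and the equation becomes $N_a+1=\max(N_d,1)$.
Either $a\ge\alpha$ and $N_d=N_a+1$, or $a<\alpha<d$ and $N_a=N_d=0$.
\item If $\omega<\alpha$, then $N_d=N_c=N_a-1$, and the equation becomes $N_f+1=\max(N_b,1)$.
Either $f\le\alpha$ and $N_b=N_f+1$, or $b<\alpha<f$ and $N_b=N_f=0$.
\end{itemize}
This proves \eqref{outer} and finishes the proof of Theorem~\ref{surfaces}.\qed

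\section{Source-sink moves}\label{source sec}

Reading and Stella conjectured that Property R holds whenever the nonzero entries in row $k$ of $B_s$ all have the same sign \cite[Conjecture~2.7]{RS}.
Vertex $4$ of $Q$ is a source, so Proposition~\ref{bad} disproves this conjecture.
It also disproves the variant in terms of piecewise-linear reflections \cite[Conjecture~2.8]{RS}, which predicts the same value $1$ in place of $2$.

Since $Q$ comes from an annulus, \cite[Theorem~2.11]{RS}, which asserts both conjectures for all marked surfaces, is false as stated.
Its proof drops the correction term for loops from the intersection numbers of \cite{FST}, on the ground that an arc sharing a triangle with the source is never a loop.
In our triangulation, arc $3$ is such a loop.
The acyclic case, proved in \cite[Corollary~10]{RuS}, is unaffected, because $Q$ has an oriented cycle.

\end{document}
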